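\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\title{\Large Stillman Bounds for Quantum Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer Stillman's question for quantum polynomial rings. In a family of such rings, the projective dimension of a graded left ideal is bounded in terms of the number and degrees of its generators if and only if the parameter matrices have boundedly many rows up to scalars. In particular, no bound exists for the relations $x_ix_j = qx_jx_i$ ($i<j$) with $q \neq 1$, where one linear form and one quadric in $n$ variables generate a left ideal of codimension $\lfloor n/2 \rfloor$.
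\end{abstract}

\section{Introduction}\label{sec:intro}

Requiring the variables of a polynomial ring to commute only up to scalars produces one of the basic families of noncommutative regular algebras (\cite{ar91a}, \cite{le92}).

\begin{defn}
A \textit{parameter matrix} over a field $K$ is an $n \times n$ matrix $\rho$ with $\rho_{ii} = 1$ and $\rho_{ij}\rho_{ji} = 1$. Its \textit{quantum polynomial ring} is
\[
A_\rho = K\langle x_1, \ldots, x_n \mid x_ix_j = \rho_{ij}x_jx_i \rangle,
\]
graded by $\deg x_i = 1$. A \textit{form} is a nonzero homogeneous element of positive degree. If $\rho_{ij} = q$ for all $i < j$, we write $K_q[x_1, \ldots, x_n]$ for $A_\rho$.
\end{defn}

The ordered monomials are a basis of $A_\rho$, and they multiply as commutative monomials do, up to nonzero scalars. The ring is a noetherian domain of global dimension $n$ (\cite{mc87}, Theorems 1.2.9 and 7.5.3). Modules will be left modules unless stated otherwise, and for a finitely generated graded module $M \neq 0$ we put $\codim M = n - \GK M$. The ring $A_\rho$ is Cohen-Macaulay (\cite{le92}), meaning that $\codim M$ is the least $i$ with $\Ext^i(M, A_\rho) \neq 0$. Therefore
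\begin{equation}\label{eq:CM}
\codim M \leq \pd M \leq n.
\end{equation}
Stillman asked (\cite{pe09}) whether, for a quotient of a commutative polynomial ring, the upper bound can be made independent of $n$. The degrees of the relations have to enter such a bound, since ideals with three generators can have any projective dimension (\cite{bu68}, \cite{ko72}). The question was answered in \cite{an20}, and further proofs followed (\cite{er19}, \cite{dr19}).

\begin{thm}[Ananyan-Hochster]\label{thm:AH}
For all $r$ and $d$ there is a constant $C$ such that $\pd S/I \leq C$ whenever $S$ is a commutative polynomial ring over a field and $I$ is generated by at most $r$ forms of degree at most $d$.
\end{thm}

Bounds of this kind have since been studied for other families of rings. Peeva's version of the question for regularity over exterior algebras has a negative answer (\cite{mc19}), as does a version for twisted commutative algebras (\cite{ga22}), while commutative polynomial rings with other gradings are treated in \cite{co24}. It is also well known that one-sided ideals can have fewer generators than Krull's height theorem would allow. Two lines in a noncommutative projective plane need not meet (\cite{ar91b}), and every left ideal of a Weyl algebra in characteristic zero has two generators (\cite{st78}). To our knowledge, Stillman's question has not been settled for the rings $K_q[x_1, \ldots, x_n]$ with any $q \neq 1$. We settle it for every family of quantum polynomial rings, in terms of the following invariant.

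\begin{defn}
For a parameter matrix $\rho$, let $\nu(\rho)$ be the number of rows of $\rho$, where rows that are scalar multiples of each other are counted only once.
\end{defn}

A commutative polynomial ring has $\nu = 1$. On the other hand, $K_q[x_1, \ldots, x_n]$ has $\nu = n$ if $q \neq 1$ and $n \geq 3$: for $i < j$, the ratio $\rho_{ik}/\rho_{jk}$ is $q$ when $k \in \{i, j\}$ and is $1$ or $q^2$ otherwise.

\begin{thm}\label{thm:main}
Let $\mathcal{F}$ be a family of parameter matrices (the sizes and the fields may vary). The following are equivalent.
\begin{enumerate}
\item For all $r$ and $d$ there is a constant $C$ such that $\pd A_\rho/I \leq C$ whenever $\rho \in \mathcal{F}$ and $I$ is a left ideal generated by at most $r$ forms of degree at most $d$.
\item There is a constant $C$ such that $\pd A_\rho/I \leq C$ whenever $\rho \in \mathcal{F}$ and $I$ is a left ideal generated by one linear form and one form of degree at most $2$.
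\item The numbers $\nu(\rho)$, $\rho \in \mathcal{F}$, are bounded.
\end{enumerate}
Moreover, for any field $K$, any $q \in K \setminus \{0, 1\}$, and any $n \geq 2$, the ring $A = K_q[x_1, \ldots, x_n]$ contains a quadric $f$ and a linear form $g$ with
\[
\pd A/(Af + Ag) \geq \codim A/(Af + Ag) = \lfloor n/2 \rfloor.
\]
\end{thm}

\section{Boundedness}\label{sec:bounded}

The distinction between proportional rows and equal rows can be removed by a twist in the sense of \cite{zh96}. Call $\rho$ \textit{normalized} if its first row and first column consist of ones, so that $x_1$ is central. Proportional rows of a normalized matrix are equal, so it has exactly $\nu(\rho)$ distinct rows.

\begin{lem}\label{lem:normal}
The matrix $\rho'_{ij} = \rho_{1i}\rho_{ij}\rho_{j1}$ is a normalized parameter matrix with $\nu(\rho') = \nu(\rho)$. There is a linear bijection $f \mapsto f'$ from $A_\rho$ to $A_{\rho'}$ which preserves degrees and satisfies
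\[
\pd A_\rho \big/ \textstyle\sum A_\rho f_i = \pd A_{\rho'} \big/ \sum A_{\rho'} f_i'
\]
for all forms $f_1, \ldots, f_r$.
\end{lem}
\begin{proof}
The matrix $\rho'$ is obtained by rescaling the rows and columns of $\rho$, which does not affect the proportionality of rows. Let $\varphi$ be the automorphism $x_i \mapsto \rho_{1i}x_i$ of $A_\rho$, and define an associative product on homogeneous elements by $a * b = \varphi^{\deg b}(a)b$. Then $x_i * x_j = \rho'_{ij} \, x_j * x_i$, and the ordered $*$-monomials are a basis, so $(A_\rho, *) \cong A_{\rho'}$. The same formula makes any graded $A_\rho$-module into a graded module over $(A_\rho, *)$. This is an equivalence of graded module categories, whose inverse is the twist by $\varphi^{-1}$, and it preserves graded free modules. Since $A_\rho * f = A_\rho f$ for every form $f$, it carries the first quotient to the second.
\end{proof}

The commutative input we need is the statement behind Theorem \ref{thm:AH}, that forms of high strength are a regular sequence (\cite{an20}, Theorem A; see also \cite{er19}).

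\begin{thm}[Ananyan-Hochster]\label{thm:strength}
For all $r$ and $d$ there is an integer $N(r, d)$ with the following property. Let $h_1, \ldots, h_r$ be forms of degree at most $d$ in a commutative polynomial ring over an algebraically closed field. If they are not a regular sequence, then for some $e$ there is a relation
\begin{equation}\label{eq:collapse}
\sum_{\deg h_i = e} c_ih_i = \sum_{j = 1}^s a_jb_j, \qquad 0 \leq s \leq N(r, d),
\end{equation}
in which the scalars $c_i$ are not all zero and $a_j, b_j$ are forms with $\deg a_j + \deg b_j = e$.
\end{thm}

A subalgebra generated by arbitrary forms need not be closed under a deformed product, so we repeat the small subalgebra argument of \cite{an20} while keeping track of a finer grading. A partition of the variables into $\nu$ classes grades the polynomial ring by $\N^\nu$, and we call the homogeneous elements for this grading \textit{multihomogeneous}.

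\begin{lem}\label{lem:small}
For all $r$ and $d$ there is an integer $B(r, d)$ with the following property. Let $S$ be a commutative polynomial ring over an algebraically closed field, with any partition of its variables. Then any list of at most $r$ multihomogeneous forms of degree at most $d$ lies in a subalgebra generated by a regular sequence of at most $B(r, d)$ multihomogeneous forms.
\end{lem}
\begin{proof}
Let the type of a list be $\delta = (\delta_d, \ldots, \delta_1)$, where $\delta_e$ counts its forms of degree $e$. Types are well-ordered lexicographically, and it suffices to find a bound for each type by induction. Suppose $h_1, \ldots, h_r$ has type $\delta$. If it is a regular sequence (possibly empty), there is nothing to do. Otherwise, take a relation (\ref{eq:collapse}), choose $k$ with $c_k \neq 0$, and let $\alpha$ be the multidegree of $h_k$. The component of (\ref{eq:collapse}) in multidegree $\alpha$ is
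\[
\sum_{h_i \textrm{ of multidegree } \alpha} c_ih_i = \sum_{j = 1}^s \ \sum_{0 \leq \beta \leq \alpha} (a_j)_\beta (b_j)_{\alpha - \beta}.
\]
There are $\prod (\alpha_t + 1) \leq 2^d$ choices of $\beta$. Therefore $h_k$ lies in the subalgebra generated by the other $h_i$ and at most $2^{d + 1}N(r, d)$ multihomogeneous forms of degree less than $e$. Replace $h_k$ by these forms. The type of the new list precedes $\delta$ and belongs to a finite set that depends only on $\delta$, so the inductive hypothesis provides a bound.
\end{proof}

\begin{thm}\label{thm:upper}
If $\nu = \nu(\rho)$ and $I$ is a left ideal of $A_\rho$ generated by at most $r$ forms of degree at most $d$, then
\[
\pd A_\rho/I \leq B\left(r\tbinom{\nu + d - 1}{d}, \, d\right).
\]
\end{thm}
\begin{proof}
Extension of the field does not change $\pd A_\rho/I$, so assume $K$ is algebraically closed. By Lemma \ref{lem:normal}, we may also assume that $\rho$ has exactly $\nu$ distinct rows. Partition the variables according to their rows, and let $c(i) \in \{1, \ldots, \nu\}$ be the class of $x_i$. Indices with equal rows also have equal columns, so $\rho_{ij} = \tau_{c(i)c(j)}$ for a $\nu \times \nu$ parameter matrix $\tau$. As in \cite{ar91a}, define a new product on $S = K[x_1, \ldots, x_n]$ by
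\[
a \star b = \chi(\alpha, \beta) \, ab, \qquad \chi(\alpha, \beta) = \prod_{k < l} \tau_{kl}^{\alpha_k\beta_l},
\]
for $a$ and $b$ of multidegrees $\alpha$ and $\beta$. It is associative because $\chi$ is a bicharacter, and $x_i \star x_j = \rho_{ij} \, x_j \star x_i$. We may therefore identify $A_\rho$ with $(S, \star)$.

The generators $f_i$ of $I$ have at most $r\binom{\nu + d - 1}{d}$ nonzero multihomogeneous components in total. By Lemma \ref{lem:small}, these components, and hence the $f_i$, lie in $R = K[h_1, \ldots, h_s]$, where $h_1, \ldots, h_s$ is a multihomogeneous regular sequence and $s$ is at most the claimed bound. The $h_j$ are algebraically independent, and $S$ is a free $R$-module on any set of monomials that gives a basis of $S/(h_1, \ldots, h_s)$.

On multihomogeneous elements, $\star$ differs from the usual product only by nonzero scalars. It follows that $R_\star = (R, \star)$ is a subalgebra of $A_\rho$, that it is a quantum polynomial ring in the $s$ variables $h_j$, and that $A_\rho$ is a free right $R_\star$-module on the same set of monomials. Now
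\[
A_\rho/I \cong A_\rho \otimes_{R_\star} \left( R_\star \big/ \textstyle\sum R_\star \star f_i \right).
\]
The module in parentheses has a projective resolution of length at most $s$, and tensoring it with $A_\rho$ gives a projective resolution of $A_\rho/I$.
\end{proof}

Before turning to the converse, we check that condition 2 of Theorem \ref{thm:main} cannot be made smaller. One generator is not enough, since $\pd A_\rho/A_\rho f = 1$ for every form $f$. Linear forms are not enough either, no matter which fixed number of them is allowed.

\begin{exam}\label{exam:linear}
Suppose $K$ does not have characteristic $2$, and let $\ell_1, \ldots, \ell_r$ be independent linear forms in $A = K_{-1}[x_1, \ldots, x_n]$. We claim that $M = A/\sum A\ell_i$ has $\pd M \leq \binom{r + 1}{2}$ for every $n$. The ring $A$ is a Clifford algebra over the central subring $T = K[x_1^2, \ldots, x_n^2]$. If we extend to a basis $\ell_1, \ldots, \ell_n$ of the linear forms, then the products $\ell_{i_1} \cdots \ell_{i_s}$ with $i_1 > \cdots > i_s$ are a $T$-basis of $A$. Hence $A$ is a free right module over the Clifford subalgebra $D$ generated by $T$ and $\ell_1, \ldots, \ell_r$.

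The left ideal $\sum_{i \leq r} D\ell_i$ is two-sided, with quotient $T/(Z)$, where $Z$ is the span of the elements $\ell_i\ell_j + \ell_j\ell_i$ for $i \leq j \leq r$. This is a subspace of the span of $x_1^2, \ldots, x_n^2$, of some dimension $z \leq \binom{r + 1}{2}$. So $M \cong A \otimes_D T/(Z)$ is free over a polynomial ring in $n - z$ variables, and there is an $M$-regular sequence of $n - z$ central forms. Factoring out each of them raises the projective dimension by one, as the mapping cone on a minimal free resolution is again minimal. Therefore $\pd M + n - z \leq n$, which proves the claim.
\end{exam}

\section{Unboundedness}\label{sec:unbounded}

Most of our lower bounds come from (\ref{eq:CM}), with the codimension estimated by leading monomials. Given a linear functional $w$ on $\R^n$, order the monomials of each fixed degree by the value of $w$ on their exponent vectors, breaking ties lexicographically. This order is compatible with multiplication by monomials. We call two monomials \textit{coprime} if they have no variable in common.

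\begin{lem}\label{lem:leading}
If a proper graded left ideal $I$ of $A_\rho$ contains $N$ forms whose leading monomials $\mu_1, \ldots, \mu_N$ are pairwise coprime, then $\codim A_\rho/I \geq N$.
\end{lem}
\begin{proof}
Multiplying the given forms on the left by monomials shows that any monomial divisible by some $\mu_k$ is congruent modulo $I$ to a combination of smaller monomials of the same degree. Hence $A_\rho/I$ is spanned by the monomials divisible by no $\mu_k$. Their generating series is $(1 - t)^{-n}\prod_k (1 - t^{\deg \mu_k})$, which has a pole of order $n - N$ at $t = 1$, so $\GK A_\rho/I \leq n - N$.
\end{proof}

The next proposition extracts many such forms from only two. When a form $f$ is moved past the terms of a second form $g$, each term twists $f$ in its own way. The terms of $g$ can then be eliminated one at a time, much as in the usual proof of the linear independence of characters.

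\begin{prop}\label{prop:triangle}
Let $u_1, \ldots, u_N$ be monomials in $A_\rho$ of a common degree, let $v_1, \ldots, v_N$ also be monomials of a common degree, and write $u_iv_j = \lambda_{ij}v_ju_i$. Suppose the following hold.
\begin{enumerate}
\item The monomials $u_1, \ldots, u_N$ commute with each other.
\item For each $i$ the exponent vectors of $u_i$ and $v_i$ are linearly independent, and for $i \neq j$ no variable occurs in both $u_iv_i$ and $u_jv_j$.
\item For each $i \geq 2$, we have $\lambda_{i1} = \cdots = \lambda_{i, i - 1} \neq \lambda_{ii}$.
\end{enumerate}
Then the left ideal $I$ generated by $f = u_1 + \cdots + u_N$ and $g = v_1 + \cdots + v_N$ has $\codim A_\rho/I \geq N$.
\end{prop}
\begin{proof}
By condition 2, the $2N$ exponent vectors are linearly independent. In particular, $R = K[u_1, \ldots, u_N]$ is a commutative polynomial ring. Let $\sigma_j$ be its automorphism $u_i \mapsto \lambda_{ij}u_i$, so that $av_j = v_j\sigma_j(a)$ for $a \in R$, and put
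\[
h_{jl} = \sigma_j\sigma_l^{-1}(f) - f = \sum_{i = 1}^N \left( \frac{\lambda_{ij}}{\lambda_{il}} - 1 \right) u_i.
\]
For $1 \leq k \leq N$, the left ideal $I$ contains
\[
\Big( \prod_{l < k} \sigma_l^{-1}(f) \Big) g = \sum_{j = 1}^N v_j \prod_{l < k} (f + h_{jl}).
\]
Expand the products on the right. Since $R$ is commutative, every term with a factor $f$ belongs to $A_\rho f$. Since also $h_{jj} = 0$, we conclude that
\begin{equation}\label{eq:gk}
g_k = \sum_{j \geq k} v_j \prod_{l < k} h_{jl} \in I.
\end{equation}

Choose $w$ with $w(u_i) = i$ and $w(v_j) = -jN^2$. If $l < k$, then condition 3 shows that the coefficient of $u_i$ in $h_{kl}$ is zero for $i > k$ and nonzero for $i = k$. The summand $j = k$ of (\ref{eq:gk}) therefore has a unique term of greatest weight, a nonzero multiple of $v_ku_k^{k - 1}$, and that weight is at least $-kN^2$. Every term of a summand with $j > k$ has weight at most
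\[
-(k + 1)N^2 + (k - 1)N < -kN^2.
\]
So $g_k$ is a form whose leading monomial is $v_ku_k^{k - 1}$, up to a scalar. These $N$ monomials are pairwise coprime by condition 2, and Lemma \ref{lem:leading} applies.
\end{proof}

No two distinct variables of $K_q[x_1, \ldots, x_n]$ commute if $q \neq 1$. However, a product $x_ax_c$ commutes with every $x_b$ for which $a < b < c$, since the factors $q$ and $q^{-1}$ cancel. Nested pairs of variables therefore supply the commuting monomials that we need.

\begin{cor}\label{cor:standard}
Suppose $q \neq 1$ and $\rho_{ij} = q$ for $1 \leq i < j \leq 2N$, with no restriction on the remaining entries of $\rho$. Then the left ideal $I$ generated by
\[
f = x_1x_{2N} + x_2x_{2N - 1} + \cdots + x_Nx_{N + 1}, \qquad g = x_{N + 1} + \cdots + x_{2N}
\]
has $\pd A_\rho/I \geq \codim A_\rho/I = N$.
\end{cor}
\begin{proof}
Let $u_i = x_{N + 1 - i}x_{N + i}$ and $v_i = x_{N + i}$. If $j < i$, then $u_i$ commutes with both variables of $u_j$, so $u_iu_j = u_ju_i$ and $\lambda_{ij} = 1$. On the other hand, $\lambda_{ii} = q$. Proposition \ref{prop:triangle} gives $\codim A_\rho/I \geq N$. Equality holds because $I \subseteq \sum A_\rho v_i$, and the quotient by the latter ideal is a quantum polynomial ring in $n - N$ variables. The bound on projective dimension is (\ref{eq:CM}).
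\end{proof}

We now consider a general matrix with many distinct rows. The first possibility is that some row has many distinct entries. In this case we bound the projective dimension by finding an element that is annihilated by many variables.

\begin{prop}\label{prop:values}
Suppose $\rho$ is normalized and some row of $\rho$ has more than $m$ distinct entries, where $m \geq 1$. Then there is a left ideal $I$ generated by two linear forms with $\pd A_\rho/I \geq m$.
\end{prop}
\begin{proof}
Let the row be row $k$, and choose a set $J$ of $m$ indices such that the entries $\rho_{kj}$, $j \in J$, are distinct and different from $1$. Note that $k \neq 1$ and $1, k \notin J$. Let $I$ be generated by $f = x_k - x_1$ and $g = \sum_{j \in J} x_j$, and let $e$ be the class of $1$ in $M = A_\rho/I$. Since $x_1$ is central and $x_ke = x_1e$, for $0 \leq s \leq m - 1$ we have
\[
0 = x_k^sx_1^{m - 1 - s} g e = \sum_{j \in J} \rho_{kj}^s \, x_j x_1^{m - 1}e.
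\]
The Vandermonde matrix $(\rho_{kj}^s)$ is invertible, so every $x_j$ with $j \in J$ annihilates $x_1^{m - 1}e$. This element is nonzero, because the homomorphism $A_\rho \to K$ that sends $x_1$ and $x_k$ to $1$ and all other variables to $0$ vanishes on $I$.

Let $D$ be the subalgebra generated by the $x_j$ with $j \in J$, a quantum polynomial ring in $m$ variables. We have shown that $M$ contains the trivial $D$-module $K$. As $D$ is Cohen-Macaulay, $\Ext^m_D(K, D) \neq 0$, and as $D$ has global dimension $m$, the restriction $\Ext^m_D(M, D) \to \Ext^m_D(K, D)$ is surjective. Hence $M$ has projective dimension $m$ over $D$. Finally, $A_\rho$ is a free left $D$-module, so any projective resolution of $M$ over $A_\rho$ is also one over $D$, and its length is at least $m$.
\end{proof}

If instead each row has few distinct entries, a Ramsey argument produces one of the configurations already treated. The first selection below is of a kind used for matrices over a finite alphabet (\cite{di96}), and the second is the Ramsey theorem for local colorings (\cite{gy87}). We give the details of both, as the entries of $\rho$ need not come from a fixed finite set.

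\begin{prop}\label{prop:ramsey}
Let $m \geq 2$ and $L = m^{2m^2 + 1}$. Suppose $\rho$ has at least $m^L$ distinct rows, and each row has at most $m$ distinct entries. Then there is a left ideal $I$, generated by one linear form and one form of degree at most $2$, with $\codim A_\rho/I \geq m$.
\end{prop}
\begin{proof}
Since $\rho_{ji} = \rho_{ij}^{-1}$, both hypotheses also hold for columns. Let $T_L$ be a set of $m^L$ indices whose columns are distinct. For $i = L, L - 1, \ldots, 1$, suppose $T_i \subseteq T_L$ has been chosen with $|T_i| \geq m^i \geq 2$. There is an index $b_i$ such that the function $a \mapsto \rho_{b_ia}$ is not constant on $T_i$. Let $T_{i - 1} \subsetneq T_i$ be a largest subset on which it is constant, so $|T_{i - 1}| \geq m^{i - 1}$, and choose $a_i \in T_i \setminus T_{i - 1}$. If $j < i$, then $a_j \in T_j \subseteq T_{i - 1}$, so the indices $a_1, \ldots, a_L$ are distinct and
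\begin{equation}\label{eq:greedy}
\rho_{b_ia_1} = \cdots = \rho_{b_ia_{i - 1}} \neq \rho_{b_ia_i} \qquad (2 \leq i \leq L).
\end{equation}
The indices $b_1, \ldots, b_L$ are distinct as well, since for $j < i$ row $b_i$ is constant on $T_j$ and row $b_j$ is not.

Next, let $t = 2m^2 + 1$ and $U_0 = \{1, \ldots, L\}$. For $s = 1, \ldots, t$, let $i_s$ be the least element of $U_{s - 1}$, and let $U_s$ be a largest subset of $U_{s - 1} \setminus \{i_s\}$ on which $j \mapsto \rho_{b_{i_s}b_j}$ is constant, with value $q_s$. This is possible because, inductively,
\[
|U_s| \geq \left\lceil \frac{m^{t - s + 1} - 1}{m} \right\rceil = m^{t - s}.
\]
The $2m^2$ scalars $q_1, \ldots, q_{t - 1}$ all occur in column $b_{i_t}$, so some value $q$ appears among them at least $2m$ times. The corresponding indices $i_s$ give a set $J \subseteq \{1, \ldots, L\}$ of size $2m$ such that $\rho_{b_ib_j} = q$ for all $i < j$ in $J$.

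If $q \neq 1$, renumber the variables and apply Corollary \ref{cor:standard} with $N = m$. If $q = 1$, the variables $x_{b_i}$, $i \in J$, commute with each other. At most one $j \in J$ has $a_j \in \{b_i : i \in J\}$, since two such indices $j < k$ would give $\rho_{b_ka_j} = 1 = \rho_{b_ka_k}$, contradicting (\ref{eq:greedy}). Remove that index from $J$ if it exists. The variables $u_j = x_{b_j}$ and $v_j = x_{a_j}$, $j \in J$, are now all distinct, and by (\ref{eq:greedy}) they satisfy the hypotheses of Proposition \ref{prop:triangle} when $J$ is listed in increasing order. Their two sums are linear forms which generate a left ideal of codimension at least $2m - 1 \geq m$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $m \geq 2$ and $L = m^{2m^2 + 1}$. If $\nu(\rho) \geq m^L$, then $A_\rho$ has a left ideal $I$, generated by one linear form and one form of degree at most $2$, with $\pd A_\rho/I \geq m$.
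\end{thm}
\begin{proof}
By Lemma \ref{lem:normal}, we may assume that $\rho$ is normalized, with at least $m^L$ distinct rows. If some row has more than $m$ distinct entries, apply Proposition \ref{prop:values}. Otherwise, apply Proposition \ref{prop:ramsey} and (\ref{eq:CM}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition 2 is a special case of condition 1. Theorem \ref{thm:lower} shows that condition 2 implies condition 3, and Theorem \ref{thm:upper} shows that condition 3 implies condition 1. The final assertion is Corollary \ref{cor:standard} with $N = \lfloor n/2 \rfloor$.
\end{proof}

\noindent \textit{Remark.} If the generators are allowed to be inhomogeneous elements of bounded degree, the same equivalence holds with $\nu(\rho)$ replaced by the number of distinct rows of $\rho$. Indeed, once Lemma \ref{lem:normal} is omitted, the proof of Theorem \ref{thm:upper} only needs the generators to have boundedly many multihomogeneous components of bounded degree. Proposition \ref{prop:ramsey} does not assume that $\rho$ is normalized, and the proof of Proposition \ref{prop:values} works for any $\rho$ if the central variable $x_1$ is replaced by the scalar $1$.

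\vspace{.1 in}

The dividing line in Theorem \ref{thm:main} is not the familiar one between generic parameters and roots of unity. Two arbitrarily large sets of commuting variables, related to each other by a transcendental scalar, have $\nu \leq 2$ and satisfy a Stillman bound. Anticommuting variables do not, even though they generate a ring that is finite over its center. What governs the bound is the number of different ways in which a variable commutes with the others.

\end{document}
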